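\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\td}{\mathrm{tr.deg}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title{Riccati equations of optimal order and subfields of strongly normal extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a differential field with algebraically closed constants $C$, and let $K$ be an intermediate differential field of a Picard-Vessiot extension of $k$. Kumbhakar and Srinivasan proved that if $K$ is irreducible, then it is finite over $k\langle y'/y\rangle$ for a solution $y$ of some linear equation $\cL(y)=0$ over $k$. We show that every $K$ is equal to such a field, and we find the optimal order of $\cL$ in their theorem. If $k$ is algebraically closed in $K$ and $\td(K|k)=n$, the optimal order is $\binom{2n+1}{n}$. Over $C(x)$ it is $2^n$, except that for $n=2,3,4$ it is $6,13,24$. We also describe all intermediate differential fields of a strongly normal extension. Finally, for every $d\geq2$ we find the least $e$ such that each solution of a linear equation that has transcendence degree at most $d$ is $e$-solvable.
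\end{abstract}
\maketitle

\section{Introduction}

Throughout, $k$ is an ordinary differential field of characteristic zero whose field of constants $C$ is algebraically closed. This article is concerned with the equations that generate a differential field $K$ lying between $k$ and a strongly normal extension $E$ of $k$, and with how large their order has to be.

We first recall what is known. To a monic operator $\cL\in k[\partial]$ of order $m$ one attaches its \emph{Riccati equation} $\mathcal R_\cL$. This is the equation of order $m-1$ satisfied by the logarithmic derivatives of the nonzero solutions of $\cL$. When $\td(K|k)=1$, after a finite extension of $k$ the field $K$ is generated by a solution of a first order Riccati equation or of a Weierstrass equation (\cite{Mat80}, \cite{Nis89}, \cite{KRS24}). When $E$ is a Picard-Vessiot extension, Andr\'e \cite{And14} showed that $K$ is generated by solutions of linear equations exactly when $\Gal(E|K)$ is observable.

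A field $K$ with $\td(K|k)\geq1$ is called \emph{$k$-irreducible} if every intermediate differential field of $K|k$ has transcendence degree $0$ or $\td(K|k)$. Kumbhakar and Srinivasan \cite[Theorem 1.1]{KS25} proved that a $k$-irreducible subfield of a Picard-Vessiot extension $E$ is a finite extension of $k\langle y'/y\rangle$, where $y\in E$ is annihilated by some $\cL\in k[\partial]$. They bound the order of $\cL$ only in special cases, such as the one governed by the unipotent radical \cite[Lemma 3.2]{KS25}. They also proved that a $k$-irreducible subfield of a strongly normal extension either lies in a Picard-Vessiot extension or is abelian up to a finite extension of $k$ \cite[Theorem 1.2]{KS25}. Freitag, Le\'on S\'anchez, Li and Nagloo \cite{FLLN26} have since recovered this dichotomy from the work of Jaoui and Moosa \cite{JM25}. They also extended to all orders the bound of \cite{KS25} on the number of independent solutions. We are not aware of an earlier general bound on the order of $\cL$.

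\subsection{Main results}
Our first theorem removes both the irreducibility hypothesis and the finite extension.

\begin{theorem}\label{exact}
Let $K$ be any intermediate differential field of a Picard-Vessiot extension $E$ of $k$. Then $K=k\langle y'/y\rangle$ for some nonzero $y\in E$ that satisfies a linear homogeneous differential equation over $k$. Conversely, a differential field $k\langle w\rangle$ with constants $C$, where $w$ solves a Riccati equation over $k$, lies in a Picard-Vessiot extension of $k$.
\end{theorem}

The principal result concerns the order. For $n\geq1$ put
$$\beta(n)=\binom{2n+1}{n},\qquad \gamma(2)=6,\quad\gamma(3)=13,\quad\gamma(4)=24,\quad \gamma(n)=2^n\ \text{ otherwise}.$$
Both functions are increasing, and $2^n\leq\gamma(n)\leq\beta(n)$.

\begin{theorem}\label{order}
Let $k\subset K\subseteq E$ be differential fields, with $E$ a Picard-Vessiot extension of $k$. Suppose that $k$ is algebraically closed in $K$ and that $n=\td(K|k)\geq1$.
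\begin{enumerate}[(a)]
\item There are a monic $\cL\in k[\partial]$ of order at most $\beta(n)$ and a nonzero $y\in E$ with $\cL(y)=0$ and $y'/y\in K\setminus k$.
\item If the Brauer group of $k$ is trivial, the same holds with $\cL$ of order at most $\gamma(n)$ and with $y$ in a Picard-Vessiot extension of $k$ containing $E$.
\item Both bounds are optimal for every $n$. There are $k$ and a $k$-irreducible $K$ as above such that no element of $K\setminus k$ solves $\mathcal R_\cL$ for an $\cL\in k[\partial]$ of order less than $\beta(n)$. For $k=C(x)$, there is a $k$-irreducible $K$ with the same property for $\gamma(n)$.
\end{enumerate}
If $K$ is $k$-irreducible, then in (a) and (b) it is a finite extension of $k\langle y'/y\rangle$.
\end{theorem}

If $k$ is not algebraically closed in $K$, the theorem applies over its algebraic closure in $K$. Part (b) covers algebraically closed fields, function fields of curves over $C$, and $C((x))$. For $n=1$ it gives the classical first order Riccati equation.

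\begin{theorem}\label{SN}
Let $K$ be any intermediate differential field of a strongly normal extension $E$ of $k$, and let $k^0$ be the algebraic closure of $k$ in $E$. Among the differential fields $k\subseteq A\subseteq K$ for which $k^0A$ is a (possibly trivial) abelian extension of $k^0$, there is a largest one. It has the following properties.
\begin{enumerate}[(a)]
\item $A$ is algebraically closed in $K$, and $K=A\langle y'/y\rangle$ for a nonzero solution $y\in E$ of a linear homogeneous equation over $A$.
\item If $n=\td(K|A)\geq1$, then $K\setminus A$ contains a solution of $\mathcal R_\cL$ for some $\cL\in A[\partial]$ of order at most $\beta(n)$.
\item $K$ lies in a Picard-Vessiot extension of $k$ inside $E$ if and only if $A$ is algebraic over $k$.
\end{enumerate}
\end{theorem}

If $K$ is $k$-irreducible, then either $A$ is algebraic over $k$ or $A=K$. This is the dichotomy of \cite{KS25}.

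Theorem \ref{exact} is a short consequence of Chevalley's theorem on stabilizers of lines, a standard tool of the subject. Theorem \ref{SN} follows from the first two theorems and the structure theory of algebraic groups. The work lies in Theorem \ref{order}, which rests on a sharp effective statement about stable lines (Proposition \ref{lines}). Its proof uses Snow's bound on anticanonical sections \cite{Sno04}. It also uses Collins's bound on primitive linear groups \cite{Col08}, and therefore the classification of finite simple groups. The idea of detecting a proper subgroup by an invariant in a small tensor space is that of Larsen's alternative; see \cite{GT05}.

The equality in Theorem \ref{exact} and the bound in Theorem \ref{order} hold together when $K|k$ has no proper intermediate differential field. They cannot hold together for arbitrary $K$ (Remark \ref{unbounded}). We do not decide whether they do for every $k$-irreducible $K$.

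\subsection{Applications to $d$-solvability of linear differential equations}
An element is \emph{$e$-solvable} over $k$ if it lies in a tower over $k$ whose steps are finite extensions or Picard-Vessiot extensions for operators of order at most $e$ (see \cite{Ngu09}). Let $y$ solve a linear homogeneous equation over $k$, and let $d=\td(k\langle y\rangle|k)$. Goldman \cite{Gol59} and Singer \cite{Sin76} treated the case $d=1$. In \cite[Theorem 1.5]{KS25} it is shown that $y$ is $d$-solvable for $2\leq d\leq4$, and an example there shows that this fails for $d=6$. The related notion of $d$-reducibility is studied in \cite{FJN26}. We settle all values of $d$. Define $e(d)$ by the following table.
$$\begin{array}{c|cccccccccc}
d&2\text{--}5&6\text{--}15&16&17\text{--}26&27&28\text{--}55&56&57&58\text{--}247&\geq248\\\hline
e(d)&d&d+1&26&27&28&56&57&58&248&d+1
\end{array}$$

\begin{theorem}\label{solv}
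Let $d\geq2$, and let $y$ be a nonzero solution of $\cL\in k[\partial]$ in a Picard-Vessiot extension, with $\td(k\langle y\rangle|k)\leq d$. Then $y$ is $e(d)$-solvable. If $\cL$ is irreducible, so are all its solutions. For $k=C(x)$ and every $d\geq2$, the number $e(d)$ cannot be lowered.
\end{theorem}

\section{Preliminaries}

We refer to \cite{vdPS03} for Picard-Vessiot theory, to \cite{Kol73} for strongly normal extensions, and to \cite{Hum75} for algebraic groups. Subgroups are closed, and modules are rational and finite dimensional over $C$. The \emph{degree} of a projective representation $G\to\PGL(V)$ is $\dim V$.

\subsection*{Galois correspondence}
Let $E$ be a Picard-Vessiot extension of $k$ with group $G$, and let $K=E^H$. Then $\td(K|k)=\dim G/H$, and $k$ is algebraically closed in $K$ if and only if $G=G^0H$. When $\dim G/H\geq1$, the field $K$ is $k$-irreducible if and only if every subgroup between $H$ and $G$ has the dimension of $H$ or of $G$. Two nonzero elements have the same logarithmic derivative exactly when their ratio is constant. Hence, for nonzero $y\in E$,
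\begin{equation}\label{stab}
\Gal(E|k\langle y'/y\rangle)=\{\sigma\in G\mid\sigma(y)\in Cy\}.
\end{equation}
An element $w$ solves $\mathcal R_\cL$ if and only if $\partial-w$ is a right factor of $\cL$. In that case, any differential field with constants $C$ that contains $w$ and a full set of solutions of $\cL$ contains a solution $y\neq0$ with $y'=wy$. By \cite{Har05}, every linear algebraic group over $C$ is a differential Galois group over $C(x)$.

The next two lemmas pass between Riccati equations and projective representations.

\begin{lemma}\label{realize}
Assume $k\neq C$. Let $\pi$ be a projective representation of $G$ on $V=C^m$, and let $0\neq v\in V$. Suppose that $\pi$ comes from a linear representation, or that the Brauer group of $k$ is trivial. Then there are a monic $\cL\in k[\partial]$ of order $m$ and a solution $y\neq0$ of $\cL$, in a Picard-Vessiot extension $F\supseteq E$ of $k$, such that $y'/y\in E$ and $\Gal(E|k\langle y'/y\rangle)$ is the stabilizer of $Cv$. In the linear case one may take $F=E$, and $y$ is the image of $v$ under a $G$-embedding $V\to E$.
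\end{lemma}

\begin{proof}
The spectrum of the Picard-Vessiot ring is a $G$-torsor over $k$ \cite[Theorem 1.28]{vdPS03}. In the linear case the induced $\GL_m$-torsor is trivial, by Hilbert's Theorem 90. In the other case the induced $\PGL_m$-torsor is trivial by hypothesis. So there is $Y\in\GL_m(E)$ with
$$\sigma(Y)=c_\sigma YA_\sigma\qquad(\sigma\in G),$$
where $A_\sigma\in\GL_m(C)$ represents $\pi(\sigma)$ and $c_\sigma\in E^*$. In the linear case $c_\sigma=1$.

Write $Y'Y^{-1}=B+uI$, taking $u=0$ in the linear case and $B$ of trace zero otherwise. Then $B$ is fixed by $G$, so its entries lie in $k$. Let $F=E(z)$ be a Picard-Vessiot extension of $E$ for $z'=-uz$, with $z=1$ in the linear case. The matrix $Z=zY$ satisfies $Z'=BZ$, and its entries generate $F$ over $E$. Hence $F$ is a Picard-Vessiot extension of $k$.

By the cyclic vector theorem \cite[Proposition 2.9]{vdPS03}, there is a row $a\in k^m$ such that the entries of $aZ$ form a basis of solutions of a monic $\cL\in k[\partial]$ of order $m$. Put $y=aZv$. Then
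$$y'/y=\frac{(a'+aB)Yv}{aYv}\in E,$$
and $\sigma(y'/y)$ is the logarithmic derivative of $aZA_\sigma v$. Since $v\mapsto aZv$ is injective, $\sigma$ fixes $y'/y$ if and only if $A_\sigma v\in Cv$.
\end{proof}

\begin{lemma}\label{converse}
Let $w\in E$ solve $\mathcal R_\cL$, where $\cL\in k[\partial]$ has order $m$. Suppose that $k$ is algebraically closed in $k\langle w\rangle$. Then $H=\Gal(E|k\langle w\rangle)$ is the stabilizer of a point in a projective representation of $G$ of degree at most $m$.
\end{lemma}

\begin{proof}
Let $F$ be a Picard-Vessiot extension of $E$ for $\cL$. It is also a Picard-Vessiot extension of $k$. Put $\tilde G=\Gal(F|k)$ and $N=\Gal(F|E)$, and let $\tilde H\subseteq\tilde G$ be the preimage of $H$. Choose a solution $y\neq0$ of $\cL$ with $y'=wy$, and let $V$ be the $C$-span of $\tilde Gy$. Then $\dim V\leq m$, and $\tilde H$ is the stabilizer of $Cy$ by (\ref{stab}).

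The normal subgroup $N$ acts on $Cy$ by a character $\psi$. This character is fixed by $\tilde H$. It is also fixed by the connected group $\tilde G^0$, which permutes the finitely many characters of $N$ occurring in $V$. As $\tilde G=\tilde G^0\tilde H$, the group $N$ acts on all of $V$ by $\psi$. Thus $G=\tilde G/N$ acts on $\mathbb P(V)$ as required.
\end{proof}

\subsection*{Results on groups}
A subgroup of $\PGL(W)$ is \emph{primitive} if it permutes the summands of no decomposition of $W$ into two or more nonzero subspaces. We use the following published results.
\begin{enumerate}[(F1)]
\item (Snow \cite{Sno04}.) If $X$ is a projective homogeneous space of a semisimple group and $\dim X=m$, then $\dim H^0(X,K_X^{-1})\leq\binom{2m+1}{m}$.
\item (Borel-Tits; see \cite[\S30.3]{Hum75}.) A nontrivial unipotent subgroup $U$ of a connected semisimple group lies in the unipotent radical of a parabolic subgroup that is stable under every automorphism preserving $U$.
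\item (Collins \cite[Theorem A]{Col08}.) A finite primitive subgroup of $\PGL_N$ has order at most $(N+1)!$, except for $N=2,\dots,9$ and $N=12$. For these the bounds are, in order, $60$, $360$, $25920$, $25920$, $6531840$, $1451520$, $348364800$, $4199040$ and $448345497600$.
\item (From the classification of primitive groups of small degree; see \cite[\S8.5]{Fei71} and \cite{Fei76}.) For $N\leq8$, a finite primitive subgroup of $\PGL_N$ whose order is divisible by $11$ is isomorphic to $\mathrm{PSL}_2(\mathbb F_{11})$, of order $660$.
\item (Borel-Serre \cite{BS53}.) A finite $p$-subgroup of a compact connected Lie group normalizes a maximal torus.
\end{enumerate}

\section{Differential subfields of Picard-Vessiot extensions}

In this section we prove Theorems \ref{exact} and \ref{order}. The second requires three lemmas and a proposition on algebraic groups.

\begin{proof}[Proof of Theorem \ref{exact}]
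Let $G=\Gal(E|k)$ and $H=\Gal(E|K)$. By Chevalley's theorem \cite[\S11.2]{Hum75}, $H$ is the stabilizer of a line in a $G$-module. If $k\neq C$, Lemma \ref{realize} gives $y\in E$ with $\Gal(E|k\langle y'/y\rangle)=H$. Hence $K=k\langle y'/y\rangle$.

If $k=C$, then $G$ is connected and commutative. So $K$ is itself a Picard-Vessiot extension of $C$, and it equals $C(z_1,\dots,z_s)$ or $C(t,z_1,\dots,z_s)$. Here the generators are algebraically independent, $t'=1$ and $z_i'/z_i\in C^*$. Take $y=1+\sum z_i$ in the first case and $y=t+\sum z_i$ in the second. Automorphisms of $K$ translate $t$ and scale the $z_i$, so only the identity preserves $Cy$. Now apply (\ref{stab}) to $K|C$.

For the converse, let $w$ solve $\mathcal R_\cL$, and take a Picard-Vessiot extension of $k\langle w\rangle$ for $\cL$. Its space $V$ of solutions contains some $y\neq0$ with $y'=wy$. Thus $w$ lies in $k\langle V\rangle$, which is a Picard-Vessiot extension of $k$.
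\end{proof}

The first lemma deals with tori. It refines Minkowski's count of short vectors modulo $2$.

\begin{lemma}\label{lattice}
A finite group of automorphisms of a lattice $\Lambda$ of rank $n\geq1$ has an orbit in $\Lambda\setminus\{0\}$ with at most $\gamma(n)$ elements.
\end{lemma}

\begin{proof}
Choose an invariant inner product for which the least norm $(x,x)$ of a nonzero vector is $2$. Call $x\neq0$ \emph{short} if $(x,x)<4$. No short vector lies in $2\Lambda$. If $x\neq\pm\tilde x$ were short and congruent modulo $2\Lambda$, then $(x\pm\tilde x)/2$ would be two nonzero lattice vectors whose norms add up to less than $4$, which is impossible. So there are at most $2(2^n-1)$ short vectors. If they have two different norms, one of these norms is taken at most $2^n-1$ times, and we are done.

Otherwise every short vector has norm $2$. If $u\neq v$ are short and $(u,v)>0$, then $u-v$ is short, so $(u,v)=1$. Hence the short vectors form an invariant simply laced root system $R$ of rank at most $n$. We have $|R|\leq nh$, where $h$ is the largest Coxeter number of a component. For $n=1,2,3,4,7$ this gives $|R|\leq2,6,12,24,126$. For $n\geq8$ it gives $|R|\leq n\max(30,2n-2)\leq2^n$.

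For $n=5$ we get $|R|\leq30$ unless $R=D_5$, and then we use the ten vectors $\pm2\varepsilon_i$. For $n=6$ we get $|R|\leq60$ unless $R=E_6$, and then we use three times the $54$ minuscule weights. Both sets lie in the root lattice and are stable under $\Aut(R)$.
\end{proof}

\begin{lemma}\label{finite}
Let $S$ be a simple group of adjoint type, with Lie algebra $\g$ of dimension $d$ and rank $r$. Let $o$ be the order of its outer automorphism group. For every finite subgroup $\Gamma\subset S$, there is a nontrivial irreducible $S$-module $V$ with $V^\Gamma\neq0$ and $o\dim V\leq\gamma(d)$.
\end{lemma}

\begin{proof}
We may assume that $C=\mathbb C$. In type $A_1$, the cyclic and dihedral groups fix a binary form of degree $4$. The tetrahedral, octahedral and icosahedral groups fix forms of degree $6$, $8$ and $12$. So $\dim V\leq13$ is enough. From now on $d\geq8$ and $\gamma(d)=2^d$.

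Let $U$ be an irreducible $\g$-module. Then $\Gamma$ acts projectively on $U$, and one of the following holds.
\begin{enumerate}[(i)]
\item $\Gamma$ is reducible on $U$. A projector then shows that some nontrivial constituent of the $S$-module $\End(U)$ has a nonzero $\Gamma$-fixed vector.
\item $\Gamma$ is irreducible on $U$. Then $\dim U$ divides $|\Gamma|$, and $(\dim U)^2\leq|\Gamma|$.
\end{enumerate}
Let $\rho$ be the half sum of the positive roots. The module of highest weight $\rho$ has dimension $2^{(d-r)/2}$, and $o\leq2^r$. So if (i) holds for this module, we are done. We may therefore assume that
\begin{equation}\label{big}
2^{(d-r)/2}\text{ divides }|\Gamma|\qquad\text{and}\qquad|\Gamma|\geq2^{d-r}.
\end{equation}

\emph{Classical types and $G_2$.} Let $W$ be a nontrivial $\g$-module of least dimension $N$. Suppose that $\Gamma$ permutes the summands of a nontrivial decomposition of $W$, with projectors $p_i$. Then $\sum p_i\otimes p_i\in\End(W)^{\otimes2}$ is fixed by $\Gamma$. It is not fixed by $S$. Indeed, it determines the algebra spanned by the $p_i$, so the connected group $S$ would fix every $p_i$. Since $oN^4\leq2^d$ in all cases, we are done. So assume that $\Gamma$ is primitive on $W$.

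For $\fsl_N$ with $N\geq5$, for $\mathfrak{sp}_N$ with $N\geq8$ and for $\so_N$ with $N\geq9$, the number $d-r$ is $N(N-1)$, $N^2/2$ and at least $N(N-2)/2$, respectively. In each of these cases (F3) gives $|\Gamma|<2^{d-r}$, contrary to (\ref{big}).

In type $A_2$, (F3) gives $|\Gamma|\leq360<27^2$. So (i) holds for the $27$-dimensional module $U$ of highest weight $2\rho$. The constituents of $\End(U)$ have highest weights $a\omega_1+b\omega_2$ with $a+b\leq8$. Their dimensions $(a+1)(b+1)(a+b+2)/2$ are at most $125$, and $2\cdot125\leq2^8$.

Six types remain, all with $N\leq8$. For these we take $U$ from the table below, where $\mathcal H^j(m)$ is the space of harmonic polynomials of degree $j$ in $m$ variables. The row $M$ bounds the dimensions of the constituents of $\End(U)$.
$$\begin{array}{c|cccccc}
\g&A_3&B_2&G_2&B_3&C_3&D_4\\\hline
U&S^8(\mathbb C^4)&\mathcal H^4(5)&\mathcal H^3(7)&\mathcal H^3(7)&S^6(\mathbb C^6)&\mathcal H^6(8)\\
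\dim U&165&55&77&77&462&1386\\
M&12825&625&77^2&77^2&462^2&1386^2\\
o&2&1&1&1&1&6\\
d&15&10&14&21&21&28
\end{array}$$
In type $A_3$ the constituents have dimensions $\binom{j+3}{3}^2-\binom{j+2}{3}^2$ with $j\leq8$. In type $B_2$ they have highest weights $a\varepsilon_1+b\varepsilon_2$ with integers $a\geq b\geq0$ and $a+b\leq8$. Their dimension $(2a+3)(2b+1)(a+b+2)(a-b+1)/6$ is largest at $(a,b)=(6,2)$.

In every column, $11$ divides $\dim U$ and $(\dim U)^2>660$. So (F4) excludes (ii). Since $oM\leq2^d$, these cases are complete.

\emph{Types $F_4,E_6,E_7,E_8$.} Let $W$ be the $26$-dimensional module in type $F_4$, and the adjoint module otherwise. It is faithful. Its nonzero weights form a simply laced root system $\Psi$, of type $D_4,E_6,E_7,E_8$ respectively, which generates the character group of a maximal torus. The index of connection of $\Psi$ is $f=4,3,2,1$.

Place $\Gamma$ in a compact form of $S$, acting unitarily on $W$. By (F5), a Sylow $2$-subgroup of $\Gamma$ normalizes a compact maximal torus $T=\mathfrak t/\mathcal Y$, where $\mathcal Y$ is the coweight lattice of $\Psi$. The $2$-parts of the orders of the Weyl groups of $S$ are $2^7,2^7,2^{10},2^{14}$. So (\ref{big}) gives
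$$|\Gamma\cap T|\geq2^{17},\ 2^{29},\ 2^{53},\ 2^{106}$$
respectively. In each case $|\Gamma\cap T|>25^r/f$.

Let $\Omega=\{x\in\mathfrak t\mid|\psi(x)|<1\text{ for all }\psi\in\Psi\}$. Up to a null set, $\Omega$ is the union of the alcoves at the origin, and so it is a fundamental domain for the coroot lattice of $\Psi$. Its volume is therefore $f\,\mathrm{vol}(T)$. The convex set $\frac1{25}\Omega$ injects into $T$, so two of its translates by elements of $\Gamma\cap T$ must meet. This gives an element $t\neq1$ of $\Gamma$ in the image of $\frac2{25}\Omega$. In the operator norm on $W$,
$$\|t-1\|<2\sin(2\pi/25)<1/2.$$

We now use the commutator estimate from the classical proofs of Jordan's theorem. Choose $t\in\Gamma\setminus\{1\}$ with $\|t-1\|$ minimal. For a $\Gamma$-conjugate $s$ of $t$,
$$\|sts^{-1}t^{-1}-1\|=\|st-ts\|\leq2\|t-1\|^2<\|t-1\|.$$
So the conjugates of $t$ commute with one another.

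The matrix $\log t$ lies in $\g$. To see this, put $t$ in a maximal torus and write $\psi(t)=e^{2\pi ix_\psi}$ with $|x_\psi|<1/12$. Then $\psi\mapsto x_\psi$ is additive on $\Psi$, so it is given by an element of the Lie algebra of that torus. The logarithms of the conjugates of $t$ therefore span a nonzero abelian $\Gamma$-stable subalgebra of $\g$. Hence (i) holds for $U=\g$, and $od^2\leq2^d$.
\end{proof}

\begin{lemma}\label{reductive}
Let $\g$ be a simple Lie algebra, and let $G\subseteq\Aut(\g)$ contain the adjoint group. Let $H\subset G$ be a subgroup with $G=G^0H$ and $H^0$ reductive. Suppose that its Lie algebra $\h$ is nonzero and has codimension $n\geq1$. Then $n\geq2$, and there are $G$-modules $V_1,V_2$ without nonzero $G^0$-fixed vectors such that
\begin{enumerate}[(a)]
\item $V_1^H\neq0$ and $\dim V_1\leq4^n/2$;
\item $V_2$ has an $H$-stable line and $\dim V_2\leq\gamma(n)$.
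\end{enumerate}
\end{lemma}

\begin{proof}
Let $d=\dim\g$. The Killing form of $\g$ is nondegenerate on $\h$. The kernel of the action of $\h$ on $\h^\perp$ is an ideal of $\g$, so it is zero. Hence $\h\subseteq\so_n$ and $d\leq n(n+1)/2$. In particular $n\geq2$.

The inverse of the Killing form on $\h$ is an $H$-fixed tensor in $S^2\g$ of rank $\dim\h$. It is not a multiple of the Casimir tensor of $\g$, which has rank $d$ and spans the $G^0$-invariants. Let $V_1$ be the quotient of $S^2\g$ by these invariants. Then $V_1^H\neq0$, and $\dim V_1=d(d+1)/2-1\leq4^n/2$.

For (b) we take $V_2=V_1$ unless $d(d+1)/2-1>\gamma(n)$. For simple $\g$, this inequality and $d\leq n(n+1)/2$ force $4\leq n\leq11$ and restrict $d$ as shown below. The last column lists the reductive subalgebras of codimension $n$ in simple Lie algebras of those dimensions, up to automorphism (see \cite{Dyn57}).
$$\begin{array}{c|c|l}
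n&d&(\g,\h)\\\hline
4&7\text{--}10&(\so_5,\so_4),\ (\fsl_3,\gl_2)\\
5&8\text{--}15&(\so_6,\so_5),\ (\fsl_3,\fsl_2),\ (\fsl_3,\so_3)\\
6&11\text{--}21&(\so_7,\so_6),\ (\fsl_4,\gl_3),\ (G_2,\fsl_3)\\
7&16\text{--}28&(\so_8,\so_7),\ (\so_7,G_2)\\
8&23\text{--}36&(\so_9,\so_8),\ (\fsl_5,\gl_4)\\
9,\ 10,\ 11&32\text{--}45,\ 45\text{--}55,\ 64\text{--}66&(\so_{n+1},\so_n)
\end{array}$$
We choose $V_2$ as follows.
\begin{itemize}
\item For $(\so_{n+1},\so_n)$, take $\mathcal H^2(n+1)$, of dimension $n(n+3)/2$.
\item For $(\fsl_N,\gl_{N-1})$ and $(\fsl_3,\fsl_2)$, take $\g$.
\item For $(\fsl_3,\so_3)$, take the $27$-dimensional summand of $S^2\g$.
\item For $(G_2,\fsl_3)$, take the $7$-dimensional module.
\item For $(\so_7,G_2)$, take $\Lambda^3C^7$, of dimension $35$.
\end{itemize}
The full group $\Aut(\g)$ acts on $V_2$, except when $\g=\so_8$. In that case $H$, and hence $G$, preserves the class of the only $8$-dimensional irreducible module that is reducible under $\h$. So $G\subseteq\mathrm{PO}_8$, which acts on $V_2$. In all cases $\dim V_2\leq\gamma(n)$. The vectors killed by $\h$ form a line, and this line is $H$-stable.
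\end{proof}

\begin{proposition}\label{lines}
Let $G$ be a linear algebraic group, and let $H$ be a subgroup with $G=G^0H$ and $n=\dim G/H\geq1$. Then $G$ has a linear representation of degree at most $\beta(n)$, and a projective representation of degree at most $\gamma(n)$, each having a line that is stable under $H$ but not under $G$.
\end{proposition}

\begin{proof}
Since $\beta$ and $\gamma$ are increasing, we may replace $H$ by a proper subgroup of $G$ that contains $H$ and has the largest possible dimension. We may then divide by the largest normal subgroup of $G$ contained in $H$. Thus $H$ contains no nontrivial normal subgroup of $G$, and every subgroup that contains $H$ and has larger dimension equals $G$. In all cases but the second, we shall find a linear representation of degree at most $\gamma(n)$. This proves both assertions in those cases.

\emph{Case 1: $G^0$ is not semisimple.} Then $G$ has a nontrivial normal subgroup $A$ that is a vector group or a torus. As $A\not\subseteq H$, we have $AH=G$. The group $A\cap H$ is normalized by $A$ and by $H$, so it is trivial. Hence $G=A\rtimes H$ and $\dim A=n$.

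If $A$ is a vector group, use the affine representation $A\oplus C$, of degree $n+1\leq\gamma(n)$, and the line $C(0,1)$.

If $A$ is a torus, $H$ acts on its character lattice through a finite group. Let $\mathcal O$ be an orbit given by Lemma \ref{lattice}, and add the trivial character to it if $|\mathcal O|=1$. The span of $\mathcal O$ in $C[A]=C[G/H]$ is a $G$-module of dimension at most $\gamma(n)$. The sum of the elements of $\mathcal O$ is fixed by $H$ and is not an eigenvector of $A$.

In the remaining cases $G^0$ is semisimple. The Lie algebra $\h$ contains no nonzero ideal of $\g$, because the largest such ideal is stable under $G^0H=G$. The kernel of $G\to\Aut(\g)$ is finite, so we may pass to images and assume that $G\subseteq\Aut(\g)$.

\emph{Case 2: $H^0$ is not reductive.} By (F2), $H$ normalizes a proper parabolic subgroup $P$ of $G^0$. Then $H^0\subseteq P$, so $m=\dim G^0/P\leq n$.

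Let $\mathfrak n$ be the Lie algebra of the unipotent radical of $P$. The line $\Lambda^m\mathfrak n\subset\Lambda^m\g$ is stable under $H$ but not under $G^0$. The span of its $G^0$-translates is a $G$-module. By the Borel-Weil theorem it is dual to the space of anticanonical sections of $G^0/P$. By (F1) its dimension is at most $\beta(m)$.

For the projective representation, let $\omega$ be the sum of the fundamental weights of the simple roots outside a Levi factor of $P$. Let $V$ be the irreducible $\g$-module of highest weight $\omega$. Every element of $H$ is the product of an element of $P$ and a diagram automorphism fixing $\omega$. So $V$ is isomorphic to its twists by $G$, and Schur's lemma extends the projective action of $G^0$ on $V$ to $G$. The highest weight line is the only $P$-stable line, so $H$ preserves it. In Weyl's formula
$$\dim V=\prod_{\alpha>0}\Big(1+\frac{\langle\omega,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle}\Big),$$
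the roots of the Levi factor contribute $1$. Each of the other $m$ factors is at most $2$, since $\rho-\omega$ is dominant. Thus $\dim V\leq2^m\leq\gamma(n)$.

From now on $H^0$ is reductive. Let $\g_1,\dots,\g_l$ be the simple ideals of $\g$.

\emph{Case 3: $\h$ projects onto every $\g_i$.} Then the indices are partitioned into blocks, and $\h$ is a direct sum of diagonal subalgebras, one for each block. Suppose that the $j$-th block consists of $t_j$ ideals of dimension $d_j$. Then $t_j\geq2$, and $n=\sum(t_j-1)d_j\geq3$. The group $H$ permutes the blocks, and hence so does $G$.

Let $V\subset S^2\g$ be the sum of the products $\g_i\g_{i'}$, where $i\neq i'$ lie in the same block. It is a direct summand of the $G$-module $S^2\g$, and it has no nonzero $G^0$-fixed vector. The inverse of the Killing form of $\h$ is $H$-fixed and has a nonzero component in $V$. Finally,
$$\dim V=\sum_j\binom{t_j}{2}d_j^2\leq\sum_j(t_j-1)^2d_j^2\leq n^2\leq\gamma(n).$$

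\emph{Case 4: the projection of $\h$ to $\g_1$ has codimension $n_1\geq1$.} Let $G_1$ be the stabilizer of $\g_1$, and put $q=[G:G_1]$. Since $G=G_1H$, the group $H$ is transitive on the $q$ conjugates of $\g_1$. Hence $qn_1\leq n$. The images $\bar G$ of $G_1$ and $\bar H$ of $H\cap G_1$ in $\Aut(\g_1)$ satisfy $\bar G=\bar G^0\bar H$.

Suppose that $U$ is a $\bar G$-module with $U^{\bar H}\neq0$ and $U^{\bar G^0}=0$. Then $\mathrm{Ind}_{G_1}^GU$ has dimension $q\dim U$ and has no nonzero $G^0$-fixed vector. Its space of $H$-fixed vectors is isomorphic to $U^{\bar H}$. So it is enough to find such a $U$ with $q\dim U\leq\gamma(qn_1)$.

If $\bar H$ is finite, apply Lemma \ref{finite} to $\bar H\cap\bar G^0$ and induce from $\bar G^0$ to $\bar G$. This gives a $U$ with $\dim U\leq\gamma(n_1)$. Here $n_1=\dim\g_1\geq3$, so $q\gamma(n_1)\leq\gamma(qn_1)$.

If $\bar H$ is infinite and $q\geq2$, take $U=V_1$ from Lemma \ref{reductive}. Then $q\dim U\leq q4^{n_1}/2\leq2^{qn_1}$.

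If $\bar H$ is infinite and $q=1$, no induction is needed: the module $V_2$ of Lemma \ref{reductive} is a $G$-module with the required line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
Let $G=\Gal(E|k)$ and $H=\Gal(E|K)$, so that $G=G^0H$ and $\dim G/H=n$.

\emph{Parts (a) and (b).} If $k\neq C$, apply Lemma \ref{realize} to the lines given by Proposition \ref{lines}. The element $y'/y$ is fixed by $H$ but not by $G$, so it lies in $K\setminus k$. If $k=C$, then in the notation of the proof of Theorem \ref{exact}, one of $y=t$ and $y=1+z_1$ is available, with $\cL$ of order $2$. In either case $y'/y$ is transcendental over $k$. So if $K$ is $k$-irreducible, it is finite over $k\langle y'/y\rangle$.

\emph{Optimality of $\beta(n)$.} Let $G=\PGL_{n+1}$, and let $P$ be the stabilizer of a point of $\mathbb P^n$. Let $t_1,\dots,t_s$ be differential indeterminates over $C$, and let $G$ act on their span through a faithful representation. Put $E=C\langle t_1,\dots,t_s\rangle$ and $k=E^G$. The monic operator with solutions $t_1,\dots,t_s$ has coefficients in $k$. So $E$ is a Picard-Vessiot extension of $k$, and its group is $G$. The field $K=E^P$ is $k$-irreducible of transcendence degree $n$, and $k$ is algebraically closed in it.

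Suppose that $w\in K\setminus k$ solves $\mathcal R_\cL$. Take $y$ and $V$ as in the proof of Lemma \ref{converse}, and let $y=y_1,\dots,y_m$ be a basis of $V$. The group $N$ in that proof acts on $V$ by scalars, so the ratios $y_i/y_1$ lie in $E$. Write
$$(y_1:\dots:y_m)=(f_1:\dots:f_m),$$
where the $f_i$ lie in the factorial ring $C\{t_1,\dots,t_s\}$ and have no common factor. Let $f$ be the row of the $f_i$. For $\sigma\in G$, the row $\sigma(f)$ is proportional to $fA$ for some $A\in\GL_m(C)$. Neither row has a common factor, so the ratio is a unit, that is, a constant.

Hence the $f_i$ span a $G$-module of dimension $m$, in which $Cf_1$ is stable under $P$ but not under $G$. The weight of $f_1$ is $j$ times the fundamental weight attached to $P$, for some $j\geq1$. As this weight lies in the root lattice, $n+1$ divides $j$. Therefore
$$\mathrm{ord}\,\cL\geq m\geq\binom{n+j}{n}\geq\beta(n).$$

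\emph{Optimality of $\gamma(n)$.} For each pair $(G,H)$ below, realize $G$ over $k=C(x)$ and put $K=E^H$. In each case $G=G^0H$ and $\dim G/H=n$. Also, every subgroup containing $H$ has the dimension of $H$ or equals $G$, so $K$ is $k$-irreducible. By Lemma \ref{converse}, it is enough to show that a projective representation $V$ having a line $Cv$ stable under $H$ but not under $G$ has degree at least $\gamma(n)$.

For $n\notin\{2,3,4\}$, let $G=\PGL_2^n\rtimes\mathfrak S_n$ and $H=B^n\rtimes\mathfrak S_n$, where $B$ is a Borel subgroup. Lift the action of $G^0$ to $\SL_2^n$. Then $v$ is a highest weight vector. Its weight is nonzero and invariant under $\mathfrak S_n$, so it is $(a,\dots,a)$ with $a\geq1$. Hence $\dim V\geq(a+1)^n\geq2^n$.

For $n=3$, let $G=\PGL_2$ and let $H$ be the icosahedral group. Its preimage in $\SL_2$ is perfect, so it fixes $v$. Its invariants of least positive degree have degree $12$. Hence $\dim V\geq13$.

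For $n=2$ and $n=4$, let $H$ be the Weyl group of type $G_2$ and $F_4$ respectively. Let $T$ be the torus whose character group $\Lambda$ is the root lattice, and put $G=T\rtimes H$. The torus $T$ acts nontrivially on $\mathbb P(V)$. Lifting its action to $\SL(V)$ up to isogeny gives an $H$-stable set of weights in $\Lambda\otimes\mathbb Q$, not all zero. The stabilizer of a nonzero vector is a proper parabolic subgroup of $H$, of order at most $2$ and $48$ respectively. Hence $\dim V\geq12/2=6$ for $n=2$, and $\dim V\geq1152/48=24$ for $n=4$.
\end{proof}

\begin{remark}\label{unbounded}
The order of the equation in Theorem \ref{exact} cannot be bounded in terms of $n$. Let $G=\PGL_2$, and let $H$ be cyclic of order $m$ inside a maximal torus $T$, so that $n=3$. In an $\SL_2$-module of dimension at most $m$, distinct weights remain distinct on the preimage of $H$. So every $H$-stable line is $T$-stable. By Lemma \ref{converse}, $E^H$ is not even finite over $k\langle w\rangle$ if $w\in E^H$ solves $\mathcal R_\cL$ with $\mathrm{ord}\,\cL\leq m$.
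\end{remark}

\section{Differential subfields of strongly normal extensions}

We use the structure theory of Chevalley and Rosenlicht \cite[\S5]{Ros56}. An algebraic group $G$ has a largest connected linear subgroup $N$. It is normal, and $G^0/N$ is an abelian variety. There is also a smallest normal subgroup $D(G)$ with linear quotient. It equals $D(G^0)$, it is central in $G^0$, and $G^0=N\,D(G)$. A strongly normal extension is a Picard-Vessiot extension exactly when its group is linear \cite[Chapter VI]{Kol73}.

\begin{proof}[Proof of Theorem \ref{SN}]
Let $G=\Gal(E|k)$ and $H=\Gal(E|K)$. For an intermediate differential field $M$, the extension $k^0M|k^0$ is abelian if and only if $\Gal(E|M)$ contains $N$. So the largest such $M$ inside $K$ is $A=E^{NH}$. Since $N$ is connected, $NH=(NH)^0H$. Hence $A$ is algebraically closed in $K$.

Put $D=D(H)$. The group $H/(H\cap D(G))$ is linear, so $D\subseteq D(G)$ and $D$ centralizes $N$. Thus $D$ is normal in $NH$. The group $NH/D$ is a quotient of $N\rtimes(H/D)$, so it is linear. Therefore $E^D$ is a Picard-Vessiot extension of $A$ that contains $K$. Parts (a) and (b) follow from Theorems \ref{exact} and \ref{order}, applied over $A$.

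Suppose that $A$ is algebraic over $k$. Then $G^0\subseteq NH$, so $G^0/D$ is linear and $D(G)\subseteq D\subseteq H$. Hence $K$ lies in the Picard-Vessiot extension $E^{D(G)}$ of $k$. Conversely, if $K$ lies in a Picard-Vessiot extension of $k$ inside $E$, then $D(G)\subseteq H$. So $NH\supseteq G^0$, and $A$ is algebraic over $k$.
\end{proof}

\section{Applications to $d$-solvability of linear differential equations}

We use Nguyen's criterion \cite[Theorem 1]{Ngu09}. It says that a Picard-Vessiot extension is $e$-solvable if and only if its group has a subnormal series whose factors are finite or are subquotients of $\GL_e$.

For an almost simple group $S$, let $\mu(S)$ be the least dimension of a nontrivial module for its Lie algebra. Let $\delta(S)$ be one more than the least dimension of $S/P$, where $P$ is a proper parabolic subgroup. The values are standard:
$$\begin{array}{c|cccccccc}
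S&A_r&C_r\ (r\geq2)&\mathrm{SO}_N\ (N\geq7)&G_2&F_4&E_6&E_7&E_8\\\hline
\delta(S)&r+1&2r&N-1&6&16&17&28&58\\
\mu(S)&r+1&2r&N&7&26&27&56&248
\end{array}$$
Comparing with the table in the introduction, we find
\begin{equation}\label{ed}
e(d)=\max\{\mu(S)\mid\delta(S)\leq d\}.
\end{equation}

\begin{lemma}\label{orbit}
If a vector $v$ in an $S$-module is not fixed by $S$, then $\dim Sv\geq\delta(S)$. Equality holds for a highest weight vector of a suitable irreducible module.
\end{lemma}

\begin{proof}
After projecting, we may assume that $v$ is a nonzero vector in a nontrivial irreducible module $V$. The closure of the orbit of $Cv$ in $\mathbb P(V)$ contains the closed orbit $S/P$, where $P\neq S$. If the two orbits differ, then $\dim Sv>\dim S/P$. If they coincide, then $Sv$ is the punctured cone over $S/P$, of dimension $\dim S/P+1$. Every proper parabolic subgroup occurs as $P$ for some $V$.
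\end{proof}

\begin{proof}[Proof of Theorem \ref{solv}]
Let $E$ be the Picard-Vessiot extension generated by the conjugates of $y$. Its group $G$ acts faithfully on the span of the orbit $Gy$, and $\dim Gy=\td(k\langle y\rangle|k)\leq d$. Each almost simple factor $S$ of a Levi subgroup of $G^0$ therefore moves some point of $Gy$. By Lemma \ref{orbit} we have $\delta(S)\leq d$, and by (\ref{ed}) we have $\mu(S)\leq e(d)$.

The group $G$ has a subnormal series whose factors are finite groups, $\mathrm G_a$, $\mathrm G_m$, and the adjoint forms of these $S$. The infinite factors are all subquotients of $\GL_{e(d)}$. So $E$ is $e(d)$-solvable. If $\cL$ is irreducible, then $Gy$ spans its solution space, and all solutions lie in $E$.

For optimality, choose $S$ with $\delta(S)\leq d$ and $\mu(S)=e(d)$. Choose a module with a vector $v$ whose orbit has dimension $\delta(S)$ and spans the module. Replacing $S$ by its image, assume that the action is faithful. Let $E$ be a Picard-Vessiot extension of $k=C(x)$ with group $S$. Let $y\in E$ be the image of $v$ under the embedding of Lemma \ref{realize}. Then $\td(k\langle y\rangle|k)=\delta(S)\leq d$, and the conjugates of $y$ generate $E$.

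Suppose that $y\in K_r$, where $k=K_0\subseteq\dots\subseteq K_r$ is a tower whose steps are finite or are Picard-Vessiot extensions of order less than $\mu(S)$. Take a Picard-Vessiot extension of $K_r$ for the minimal operator of $y$, and identify $E$ with the subfield generated over $k$ by its solutions. We claim that $\Gal(EK_i|K_i)=S$ for every $i$.

Assume this for $i$, and put $M=EK_i\cap K_{i+1}$. If the step is finite, then $M=K_i$ because $S$ is connected. Otherwise $M$ is a Picard-Vessiot extension of $K_i$. Its group is both a quotient of $S$ and a subquotient of $\GL_{\mu(S)-1}$, so it is trivial, and again $M=K_i$. Hence $\Gal(EK_{i+1}|K_{i+1})=S$, which proves the claim. For $i=r$ this is a contradiction, since $y\in K_r$ is not fixed by $S$.
\end{proof}

\end{document}
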